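\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\arcoth}{arcoth}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Optimal resource distributions under a drift of arbitrary strength: the interval and the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a limited amount of resources should be distributed to favor the survival of a species that moves up the resource gradient at a rate $\alpha$. This amounts to minimizing a principal eigenvalue with indefinite weight under a Robin condition with coefficient $\beta$. On an interval, Caubet, Deheuvels and Privat described the minimizers for small $\alpha$ and asked whether this restriction can be removed. We determine all minimizers for every $\alpha\ge0$ and every $\beta\in[0,\infty]$, and we find the exact threshold beyond which it is optimal to leave resources unused. In dimension $n\ge2$ and for $\beta>0$, we compute the infimum of the eigenvalue over all resource distributions and all habitats of given volume. It is attained by a pair of concentric balls if and only if $\beta$ is at least a constant defined through Bessel functions. Above this constant, the problem in a ball therefore has a unique solution, whatever the drift. For $\alpha=0$, this answers a question of Lamboley, Laurain, Nadin and Privat.
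\end{abstract}

\noindent\textbf{Key words.} principal eigenvalue, indefinite weight, advection, bang-bang functions, Riccati equation, Faber--Krahn inequality.

\noindent\textbf{AMS subject classifications.} 49J15, 49Q10, 34L15, 35P15, 92D25.

\section{Introduction}

\subsection{The biological model}

Throughout, a \emph{habitat} is a bounded connected Lipschitz open set $\Omega\subset\R^n$. Belgacem and Cosner \cite{BC} proposed the equation
\[
\partial_tu=\Div(\nabla u-\alpha u\nabla m)+\lambda u(m-u)
\]
for a population that diffuses, grows at a sign-changing rate $m(x)$, and drifts toward better regions at a rate $\alpha\ge0$. Losses through the boundary are measured by a coefficient $\beta\in[0,\infty]$. The population persists when $\lambda$ exceeds
\begin{equation}\label{eq:lambda}
\lambda_1^\beta(\Omega,m)=\inf\left\{\frac{\int_\Omega e^{\alpha m}|\nabla\ph|^2+\beta\int_{\partial\Omega}\ph^2}{\int_\Omega me^{\alpha m}\ph^2}\ :\ \ph\in H^1(\Omega),\ \int_\Omega me^{\alpha m}\ph^2>0\right\}.
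\end{equation}
When $\beta=\infty$, boundary terms are omitted and $H^1$ is replaced by $H^1_0$. As in \cite{CDP}, we take \eqref{eq:lambda} as the definition for weights that are merely bounded.

We shall use the following standard facts. See \cite{AB} and \cite[Section 1.1]{CDP}; the regularity assertions come from the De Giorgi--Moser theory.

\begin{proposition}\label{prop:standard}
Let $a,b\in L^\infty(\Omega)$, with $\operatorname{ess\,inf}a>0$ and $|\{b>0\}|>0$. If $\beta=0$, assume also that $\int_\Omega b<0$. Then the infimum \eqref{eq:lambda}, with $(a,b)$ in place of $(e^{\alpha m},me^{\alpha m})$, is positive. It is attained at a function, unique up to a factor, which is bounded, continuous and positive in $\Omega$. It is the only positive eigenvalue of $-\Div(a\nabla\ph)=\lambda b\ph$, with $a\partial_n\ph+\beta\ph=0$ on $\partial\Omega$, that has a positive eigenfunction.
\end{proposition}

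Fix $\kappa>0$ and $m_0\in(-\kappa,1)$; the range considered in \cite{CDP} is $m_0\in(0,1)$. The admissible weights form the set
\[
\cM(\Omega)=\Big\{m\in L^\infty(\Omega):\ -1\le m\le\kappa,\ \int_\Omega m\le-m_0|\Omega|,\ |\{m>0\}|>0\Big\},
\]
and the optimal design problem is
\begin{equation}\label{eq:P}
\lambda_*^\beta=\inf_{m\in\cM(\Omega)}\lambda_1^\beta(\Omega,m).
\end{equation}
For $E\subset\Omega$ we write $m_E=(\kappa+1)\chi_E-1$. This \emph{bang-bang} weight is admissible when $0<|E|\le\delta^*|\Omega|$, where
\[
\delta^*=\frac{1-m_0}{\kappa+1}\in(0,1).
\]
Weights that agree almost everywhere are identified.

\subsection{State of the art}

\paragraph{The interval.}
For $\alpha=0$, the best position of a favorable interval was found in \cite{CC,HKL}. Problem \eqref{eq:P} was solved in \cite{LY} for $\beta=0$ and in \cite{LLNP} for all $\beta$. An anisotropic variant is studied in \cite{PPS}.

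The closest work to ours is that of Caubet, Deheuvels and Privat \cite{CDP}. They assume that
\[
\alpha<\min\{1/2,\bar\alpha\},\qquad\text{where}\quad\bar\alpha=\frac1{\kappa+1}\ln\frac{1-\delta^*}{\kappa\delta^*},
\]
or that $\alpha<1/2$ if $\beta=\infty$. They prove that the minimizers are of the form $m_E$ with $E$ an interval, which touches the boundary for $\beta$ below an explicit threshold and is centered above it. In the centered case they obtain $|E|=\delta^*$ under a second smallness condition on $\alpha$. They observe that this equality may fail otherwise, and the length is then left undetermined. Whether the smallness assumptions can be removed is asked in \cite[Section 4]{CDP}.

\paragraph{Higher dimensions.}
Let $\Omega$ be a ball and $\alpha=0$. For $\beta=\infty$, Schwarz symmetrization shows that the best set $E$ is a concentric ball. Lamboley, Laurain, Nadin and Privat proved that for large $\beta$ this ball is the best among rotationally symmetric sets, and asked whether it solves \eqref{eq:P} for large finite $\beta$ \cite[Section 1.2]{LLNP}. We are not aware of an earlier answer.

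For $\alpha>0$, Mazari, Nadin and Privat \cite{MNP} studied a related quantity, the first Dirichlet eigenvalue of $-\Div((1+\alpha m)\nabla)-m$. When $\partial\Omega$ is connected, they showed that no regular optimal set exists unless $\Omega$ is a ball. In a ball, they proved that the centered distribution is optimal among radial ones for small $\alpha$ and $n\le3$, and among all distributions when both $\alpha$ and the amount of resources are small.

\paragraph{Outline of the article.}
The results are stated in Section~\ref{sec:results} and discussed in Section~\ref{sec:comments}. Section~\ref{sec:reduction} reduces \eqref{eq:P} to a problem with affine dependence on the unknown. Section~\ref{sec:1D} treats the interval and Section~\ref{sec:nD} treats higher dimensions. Section~\ref{sec:persp} lists what remains open.

\subsection{Main results}\label{sec:results}

Set $\gamma=e^{\alpha(\kappa+1)}$ and
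\[
f_+(z)=\kappa\gamma+\frac{z^2}\gamma,\qquad f_-(z)=z^2-1,\qquad D=f_+-f_-,\qquad z_c=\sqrt{\frac{\gamma(\kappa\gamma+1)}{\gamma-1}},
\]
with $z_c=\infty$ if $\alpha=0$. Then $z_c>1$, and $D(z)$ has the sign of $z_c-|z|$. For $l>0$ we write
\[
q_l=\beta e^\alpha/l\in[0,\infty].
\]

\paragraph{The interval.}
Define
\[
G(z)=\int_0^z\frac{dt}{f_+(t)}=\frac1{\sqrt\kappa}\arctan\frac z{\gamma\sqrt\kappa},\qquad \beta^*=\frac{2e^{-\alpha}G(1)}{\delta^*}.
\]
The number $\beta^*$ is the threshold found in \cite{CDP}. For $s>1$ and $\delta\in(0,1)$, let
\[
A(s,\delta)=\arcoth s-\frac{1-\delta}\delta\,G(s),\qquad
\mathcal B(s,\delta)=\frac{2e^{-\alpha}G(s)}\delta\coth A(s,\delta).
\]
The function $\mathcal B$ is defined only where $A\ge0$, with $\coth0=\infty$. Our second threshold is
\[
\beta^\sharp=\begin{cases}\mathcal B(z_c,\delta^*)&\text{if $\alpha>0$ and $A(z_c,\delta^*)>0$},\\ \infty&\text{otherwise.}\end{cases}
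\]
It satisfies $\beta^\sharp>\beta^*$.

One case is degenerate and already understood \cite{CDP}. If $\beta=0$ and $\alpha\ge\bar\alpha$, then $\lambda_*^0=0$, and the minimizers are the admissible weights with $\int me^{\alpha m}\ge0$. The following theorem covers all other cases.

\begin{theorem}[The interval]\label{thm:1D}
Let $\Omega=(0,1)$, $\alpha\ge0$ and $\beta\in[0,\infty]$, with $\alpha<\bar\alpha$ if $\beta=0$. The solutions of \eqref{eq:P} are exactly the following weights $m_E$.
\begin{enumerate}
\item[(i)] If $\beta<\beta^*$, then $E=(0,\delta^*)$ or $E=(1-\delta^*,1)$. Moreover $\lambda_*^\beta=k^2$, where $k$ is the unique root in $(\beta e^\alpha,\infty)$ of
\[
k\delta^*=G(q_k)+G\big(\tanh(\artanh q_k+k(1-\delta^*))\big).
\]
\item[(ii)] If $\beta=\beta^*$, then $E$ is any interval of length $\delta^*$, and $\lambda_*^\beta=\beta^2e^{2\alpha}$.
\item[(iii)] If $\beta^*<\beta\le\beta^\sharp$, then $E$ is the centered interval of length $\delta^*$. Moreover $\lambda_*^\beta=(2G(s)/\delta^*)^2$, where $s$ is the unique solution of $\mathcal B(s,\delta^*)=\beta$.
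\item[(iv)] If $\beta>\beta^\sharp$, then $E$ is the centered interval whose length is the unique solution $\delta<\delta^*$ of $\mathcal B(z_c,\delta)=\beta$. Moreover $\lambda_*^\beta=(2G(z_c)/\delta)^2$.
\end{enumerate}
\end{theorem}

\paragraph{Higher dimensions.}
Let $n\ge2$, let $\B_R$ be the ball of radius $R$ centered at the origin, and put $\eps=(\delta^*)^{1/n}$. The function
\[
Z(\rho)=\gamma\sqrt\kappa\,\frac{J_{n/2}(\sqrt\kappa\rho)}{J_{n/2-1}(\sqrt\kappa\rho)}\qquad\text{solves}\qquad Z'+\frac{n-1}\rho Z=f_+(Z),\quad Z(0)=0.
\]
We consider it up to its first pole. On this range $Z(\rho)/\rho$ increases from $\kappa\gamma/n$ to $\infty$, by the classical expansion $J_{\nu+1}(x)/J_\nu(x)=\sum_i2x/(j_{\nu,i}^2-x^2)$. Define $y_c$ by $Z(y_c)=z_c$.

In what follows, $y$ ranges over $(0,y_c]$ if $\alpha>0$ and over $(0,y_c)$ if $\alpha=0$. Let $z_y$ be the continuous function equal to $Z$ on $[0,y]$ and satisfying
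\begin{equation}\label{eq:zy}
z_y'+\frac{n-1}\rho z_y=f_-(z_y^+)\quad\text{for }\rho>y,\qquad\text{where } z^+=\max\{z,0\}.
\end{equation}
If $z_y$ blows up, we set $z_y=+\infty$ from that point on. As long as it is positive, the solution of \eqref{eq:zy} equals $-v'/v$, where $\rho^{n/2-1}v$ is a linear combination of the modified Bessel functions $I_{n/2-1}$ and $K_{n/2-1}$.

The next proposition, proved in Appendix~\ref{app:threshold}, defines the threshold and the optimal radii.

\begin{proposition}\label{prop:threshold}
There is a unique $y^*\in(0,y_c)$ such that $z_{y^*}(y^*/\eps)=Z(y^*)$. Put
\[
\beta_n^*=\frac{e^{-\alpha}\,y^*Z(y^*)}{\eps R}.
\]
\begin{enumerate}
\item[(a)] If $\beta\in[\beta_n^*,\infty]$, there is a smallest $L\ge y^*/\eps$ such that $Lz_y(L)=\beta e^\alpha R$, where $y=\min\{\eps L,y_c\}$. On $(0,L)$ the function $z_y$ is finite and $0<z_y\le z_y(L)$. The last inequality is strict if $\beta>\beta_n^*$.
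\item[(b)] If $\beta\in(0,\beta_n^*)$, there is a unique $L\in(0,y^*/\eps)$ such that $LZ(y)=\beta e^\alpha R$, where $y=\eps L$. One has $z_y\le Z(y)$ on $(0,L)$, and $z_y(L)<Z(y)$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Sharp Faber--Krahn inequality]\label{thm:nD}
Let $n\ge2$, $\alpha\ge0$ and $\beta\in(0,\infty]$, and let $L,y$ be given by Proposition~\ref{prop:threshold}. Then
\[
\inf\big\{\lambda_1^\beta(\Omega,m):\ \Omega\text{ a habitat},\ |\Omega|=|\B_R|,\ m\in\cM(\Omega)\big\}=\frac{L^2}{R^2}.
\]
\begin{enumerate}
\item[(i)] If $\beta\ge\beta_n^*$, the infimum is attained by $\Omega=\B_R$ and $m=m_E$ with $E=\B_{Ry/L}$.
\item[(ii)] If $\beta>\beta_n^*$, this is the only optimal pair up to translation. In particular, $m_E$ is the unique solution of \eqref{eq:P} in $\B_R$.
\item[(iii)] If $\beta<\beta_n^*$, no pair $(\B_R,m_E)$ with $E$ a concentric ball attains the infimum.
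\end{enumerate}
\end{theorem}

\subsection{Consequences and comments on the results}\label{sec:comments}

Theorem~\ref{thm:1D} decides exactly when all the resources are used.

\begin{corollary}
Let $\Omega=(0,1)$ and $\alpha>0$, and put $\delta_\infty=G(z_c)/(G(z_c)+\arcoth z_c)$. For $\beta=\infty$, the optimal length is $\min\{\delta^*,\delta_\infty\}$. The constraint $\int_0^1m\le-m_0$ is active for all $\alpha>0$ and all $\beta\in(0,\infty]$ if and only if $\kappa+2m_0\ge1$.
\end{corollary}

\begin{proof}
The number $A(z_c,\delta)$ has the sign of $\delta-\delta_\infty$. This gives the first claim and shows that $\beta^\sharp=\infty$ exactly when $\delta^*\le\delta_\infty$. Since $f_+(z_c)=z_c^2-1$, we have
\[
\arcoth z_c<\frac{z_c}{z_c^2-1}=\frac{z_c}{f_+(z_c)}<G(z_c)<\frac{z_c}{\kappa\gamma}.
\]
As $\alpha\to\infty$ we have $z_c^2\sim\kappa\gamma$, so the ratio of the two extreme terms tends to $1$. Hence $\inf_\alpha\delta_\infty=1/2$. Finally, $\delta^*\le1/2$ is equivalent to $\kappa+2m_0\ge1$.
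\end{proof}

The rearrangement in \cite{CDP} requires $m\mapsto me^{2\alpha m}$ to be increasing on $[-1,\kappa]$, which fails for $\alpha>1/2$. We do not rearrange $m$. We bound the two coefficients by their chords and then treat the Riccati equation as a control system.

Several of our tools are borrowed. The harmonic mean of the conductivities, which appears in Section~\ref{sec:reduction}, is the usual relaxation for two-phase problems \cite{MT,CL} and is also used in \cite{MNP}. In Section~\ref{sec:levels}, the study of $|\nabla\ph|/\ph$ on level sets follows Bossel \cite{Bo} and Daners \cite{Da}, and the averaging of a coefficient over level sets follows Alvino and Trombetti \cite{AT}. The main new step in higher dimensions is the comparison principle of Lemma~\ref{lem:comparison}, which takes the resource constraint into account.

\section{Reduction to an affine problem}\label{sec:reduction}

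For $\theta\in[0,1]$, set
\[
r(\theta)=\theta e^{-\alpha\kappa}+(1-\theta)e^\alpha,\qquad b(\theta)=\theta\kappa e^{\alpha\kappa}-(1-\theta)e^{-\alpha},\qquad f_\theta=\theta f_++(1-\theta)f_-,
\]
so that
\begin{equation}\label{eq:ftheta}
e^\alpha b(\theta)+e^{-\alpha}r(\theta)z^2=f_\theta(z).
\end{equation}
Let $\cA(\Omega)$ be the set of measurable $\theta:\Omega\to[0,1]$ with $\int_\Omega\theta\le\delta^*|\Omega|$ and $|\{b(\theta)>0\}|>0$. For $\theta\in\cA(\Omega)$, let $\Lambda(\theta)$ be the eigenvalue of Proposition~\ref{prop:standard} with coefficients $1/r(\theta)$ and $b(\theta)$. If $\beta=0$ and $\alpha<\bar\alpha$, the proposition applies because $\int_\Omega b(\theta)\le b(\delta^*)|\Omega|<0$.

\begin{lemma}\label{lem:chord}
Let $m\in\cM(\Omega)$ and $\theta=(m+1)/(\kappa+1)$. Then $\theta\in\cA(\Omega)$ and $\lambda_1^\beta(\Omega,m)\ge\Lambda(\theta)$. Equality holds if $m$ is bang-bang.
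\end{lemma}

\begin{proof}
For $\alpha=0$ there is nothing to prove, so let $\alpha>0$. By convexity, $e^{-\alpha m}\le r(\theta)$.

The function $g(t)=te^{\alpha t}$ need not be convex on $[-1,\kappa]$, but it still lies below its chord. Indeed, the chord has positive slope. At an interior maximum of $g$ minus the chord we would therefore have $g'(t)>0$, that is, $1+\alpha t>0$. Then $g''(t)=\alpha(2+\alpha t)e^{\alpha t}>0$, which is impossible. Thus $me^{\alpha m}\le b(\theta)$.

Both inequalities are equalities where $m\in\{-1,\kappa\}$. Comparing the Rayleigh quotients proves the lemma.
\end{proof}

It is therefore enough to prove the lower bounds and the uniqueness statements for $\Lambda$ on $\cA(\Omega)$, with $\chi_E$ in place of $m_E$.

\section{Proof of Theorem \ref{thm:1D}}\label{sec:1D}

\subsection{The Riccati equation}

Let $\theta\in\cA(0,1)$, write $\Lambda(\theta)=l^2$ with $l>0$, and let $\ph$ be the positive eigenfunction. The flux $\sigma=\ph'/r(\theta)$ is Lipschitz and satisfies $\sigma'=-l^2b(\theta)\ph$. By uniqueness for linear systems, $\ph$ and $\sigma$ have no common zero in $[0,1]$. By \eqref{eq:ftheta}, the function $z=e^\alpha\sigma/(l\ph)$ solves
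\begin{equation}\label{eq:riccati}
z'=-l f_\theta(z)\quad\text{a.e. in }(0,1),\qquad z(0^+)=q_l,\quad z(1^-)=-q_l.
\end{equation}
Conversely, suppose that a locally Lipschitz function $z$ solves \eqref{eq:riccati} for some $l>0$. Then $\exp\big(le^{-\alpha}\int_{1/2}^xr(\theta)z\big)$ is a positive eigenfunction, and so $\Lambda(\theta)=l^2$.

\subsection{The case $\beta\ge\beta^*$}

\paragraph{Step 1. The candidate.}
The function $A$ decreases in $s$ and increases in $\delta$. Hence $\mathcal B$ increases in $s$ and decreases in $\delta$. If $s_\infty$ is the zero of $A(\cdot,\delta^*)$, then $\mathcal B(\cdot,\delta^*)$ is a bijection from $(1,s_\infty]$ onto $(\beta^*,\infty]$. If $\beta^\sharp<\infty$, then $\mathcal B(z_c,\cdot)$ is a bijection from $[\delta_\infty,\delta^*)$ onto $(\beta^\sharp,\infty]$.

In cases (iii) and (iv) we thus obtain a pair $(s,\delta)$ with $\mathcal B(s,\delta)=\beta$ and $1<s\le z_c$, where $\delta=\delta^*$ in case (iii) and $s=z_c$ in case (iv). In case (ii) we take $(s,\delta)=(1,\delta^*)$. In all three cases,
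\begin{equation}\label{eq:slack}
D(s)\int_0^1\theta\le D(s)\,\delta\qquad\text{for every }\theta\in\cA(0,1).
\end{equation}

Put $k=2G(s)/\delta$. If $s=1$, then $q_k=1$. If $s>1$, the equation $\mathcal B(s,\delta)=\beta$ reads
\begin{equation}\label{eq:outer}
\arcoth s-\arcoth q_k=k(1-\delta)/2.
\end{equation}
For the equation $z'=-kf_\theta(z)$, we have $G(z)'=-k$ where $\theta=1$, and $(\arcoth z)'=k$ where $\theta=0$ and $|z|>1$. So if $s>1$ and $E$ is the centered interval of length $\delta$, problem \eqref{eq:riccati} with $\theta=\chi_E$ and $l=k$ has a solution, which passes through $q_k,s,-s,-q_k$. If $s=1$, the same is true for any interval $E$ of length $\delta^*$: take $z=1$ to the left of $E$ and $z=-1$ to its right. In each case $\Lambda(\chi_E)=k^2$.

\paragraph{Step 2. The lower bound.}
Define
\[
\omega(z)=\frac{f_+(s)}{f_+(z)}\quad\text{if }|z|\le s,\qquad\omega(z)=\frac{f_-(s)}{f_-(z)}\quad\text{if }|z|>s.
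\]
This function is nonnegative, bounded and integrable, and Step 1 gives $\int_{-q_k}^{q_k}\omega=kf_\delta(s)>0$. The ratio $f_-/f_+$ is strictly increasing in $|z|$. Therefore $\omega f_+\le f_+(s)$, with strict inequality for $|z|>s$, and $\omega f_-\le f_-(s)$, with strict inequality for $|z|<s$.

For any $\theta\in\cA(0,1)$ with $\Lambda(\theta)=l^2$, \eqref{eq:riccati} and \eqref{eq:slack} yield
\begin{equation}\label{eq:calibration}
\int_{-q_l}^{q_l}\omega=l\int_0^1\omega(z)f_\theta(z)\,dx\le l\Big(f_-(s)+D(s)\int_0^1\theta\Big)\le lf_\delta(s).
\end{equation}
If $l\le k$, then $q_l\ge q_k$, so the left-hand side is at least $kf_\delta(s)$. Hence $l=k$, and equality holds throughout \eqref{eq:calibration}.

\paragraph{Step 3. The equality case.}
Equality forces $\theta=1$ a.e. on $E:=\{|z|<s\}$ and $\theta=0$ a.e. on $\{|z|>s\}$. Almost everywhere on $\{|z|=s\}$ we have $z'=0$, that is, $f_\theta(s)=0$. This set is therefore null if $s>1$, and $\theta=0$ a.e. on it if $s=1$.

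It follows that $\theta=\chi_E$ and that $z$ is nonincreasing. So $E$ is an interval, of length $2G(s)/k=\delta$. If $s>1$, the two remaining intervals both have length $(1-\delta)/2$ by \eqref{eq:outer}. This proves (ii), (iii) and (iv).

\subsection{The case $\beta<\beta^*$}

\paragraph{Step 1. The candidate.}
For $l>\beta e^\alpha$, set
\[
\Phi(l,\delta)=l\delta-G(q_l)-G\big(\tanh(\artanh q_l+l(1-\delta))\big).
\]
This function is strictly increasing in $\delta$, and $\Phi(l,\delta^*)\to\infty$ as $l\to\infty$. Moreover $\Phi(l,\delta^*)<0$ for $l$ close to $\beta e^\alpha$. Indeed, if $\beta>0$ its limit is $\beta e^\alpha\delta^*-2G(1)<0$. If $\beta=0$, then $\Phi(l,\delta^*)/l\to\delta^*-(1-\delta^*)/(\kappa\gamma)$, which is negative because $\alpha<\bar\alpha$.

Hence $\Phi(\cdot,\delta^*)$ has a zero $k$. For any such zero, \eqref{eq:riccati} has a solution with $l=k$ and $\theta=\chi_{(1-\delta^*,1)}$: it equals $\tanh(\artanh q_k+kx)$ up to $x=1-\delta^*$, and afterwards $G(z)$ decreases at rate $k$. So $k^2=\Lambda(\chi_{(1-\delta^*,1)})$, and the zero is unique. In particular,
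\begin{equation}\label{eq:sign}
\Phi(l,\delta^*)\ge0\quad\Longrightarrow\quad l\ge k.
\end{equation}

\paragraph{Step 2. The lower bound.}
Let $\theta\in\cA(0,1)$, $\Lambda(\theta)=l^2$ and $\delta=\int_0^1\theta$. We first note that $q_l<1$. Inequality \eqref{eq:calibration} for the pair $(1,\delta^*)$ holds for every $\beta$. If $q_l\ge1$, it gives $2G(1)\le l\delta^*$, and hence $\beta\ge e^{-\alpha}l\ge\beta^*$, a contradiction.

Next, $z'\le l(1-\theta)(1-z^2)$. Gronwall's lemma, applied forward to $1-z$ and backward to $1+z$, shows that $|z|<1$ on $[0,1]$. Put
\[
u=\artanh z,\qquad u_0=\artanh q_l,\qquad d\nu=l(1-\theta)\,dx,\qquad T=\nu((0,1))=l(1-\delta).
\]
The function $\psi=(G\circ\tanh)'=(1-\tanh^2)/f_+(\tanh)$ is even and positive, and $\psi'<0$ on $(0,\infty)$. Problem \eqref{eq:riccati} becomes
\begin{equation}\label{eq:u}
u'=l(1-\theta)-\frac{l\theta}{\psi(u)},\qquad u(0)=u_0,\quad u(1)=-u_0.
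\end{equation}
Multiplying by $\psi(u)$ and integrating, we get
\begin{equation}\label{eq:cost}
l\delta=2G(q_l)+\int\psi(u)\,d\nu.
\end{equation}

We claim that
\begin{equation}\label{eq:distribution}
\nu(\{|u|>u_0+t\})\le(T-t)^+\qquad\text{for all }t>0.
\end{equation}
Suppose that this set is not empty. By the boundary conditions, there is an interval on which $u$ goes from $u_0$ to $u_0+t$, or from $-u_0-t$ to $-u_0$, while staying between these two values. Since $u'\le l(1-\theta)$, this interval has $\nu$-measure at least $t$. It is disjoint from $\{|u|>u_0+t\}$, and the claim follows.

Consequently,
\begin{align*}
\int\psi(u)\,d\nu&\ge T\psi(u_0)+\int_0^\infty\psi'(u_0+t)\,\nu(\{|u|>u_0+t\})\,dt\\
&\ge T\psi(u_0)+\int_0^T\psi'(u_0+t)(T-t)\,dt=G(\tanh(u_0+T))-G(q_l).
\end{align*}
Together with \eqref{eq:cost}, this gives $0\le\Phi(l,\delta)\le\Phi(l,\delta^*)$. By \eqref{eq:sign}, $l\ge k$.

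\paragraph{Step 3. The equality case.}
If $l=k$, then $\delta=\delta^*$ and \eqref{eq:distribution} is an equality for a.e. $t\in(0,T)$. Hence $\max|u|\ge u_0+T$. Replacing $\theta(x)$ and $u(x)$ by $\theta(1-x)$ and $-u(1-x)$ if necessary, we may assume that $u(x_1)\ge u_0+T$ for some $x_1$. Integrating \eqref{eq:u} over $(0,x_1)$ shows that $\theta=0$ a.e. on $(0,x_1)$ and that $\nu((x_1,1))=0$. Thus $\theta=\chi_{(1-\delta^*,1)}$. This proves (i). \qed

\section{Proof of Theorem \ref{thm:nD}}\label{sec:nD}

We first show that $z_y$ dominates every nonnegative subsolution of the radial Riccati equation that obeys the resource constraint. We then construct such a subsolution from the eigenfunction of an arbitrary habitat.

\subsection{A radial comparison principle}

\begin{lemma}\label{lem:family}
The functions $z_y$ have the following properties.
\begin{enumerate}
\item[(a)] $z_y(\rho)$ is nondecreasing in $y$. If $z_y$ vanishes at some $\rho>0$, it is negative afterwards. It has no finite positive local maximum in $(y,\infty)$.
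\item[(b)] If $\rho>y$ and $z_y(\rho)<\infty$, then
\[
D(z_y^+(\rho))<D(Z(y))\exp\Big(2\int_y^\rho z_y^+\Big).
\]
\item[(c)] If $\alpha>0$, then $z_{y_c}$ is strictly increasing until it blows up, and it blows up at a finite radius.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $(0,y_c)$ we have $D(Z)>0$, so $Z$ is a strict supersolution of \eqref{eq:zy}. This gives the monotonicity in $y$. At a zero of $z_y$ one has $z_y'=-1$. At a critical point $\rho>y$ with $z_y>0$ one has $z_y''=(n-1)z_y/\rho^2>0$.

(b) Put $c=1-1/\gamma$ and $K=\kappa\gamma+1/\gamma$. Then $D'(z)=-2cz$ and $cf_-+D=K$. The function $H(\rho)=D(z_y^+)\exp(-2\int_y^\rho z_y^+)$ therefore satisfies
\begin{equation}\label{eq:H}
H'=-2z_y^+\Big(K-\frac{c(n-1)z_y}\rho\Big)\exp\Big(-2\int_y^\rho z_y^+\Big)\qquad\text{for }\rho>y.
\end{equation}
Until $z_y$ first reaches $z_c$, we have $cf_\pm(z_y^+)\le K$, and so $c(\rho^{n-1}z_y)'\le K\rho^{n-1}$. Integrating from $0$ gives
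\begin{equation}\label{eq:linear}
cz_y(\rho)\le K\rho/n.
\end{equation}
On this range the middle factor in \eqref{eq:H} is at least $K/n$. Since $z_y(y)>0$, we obtain $H(\rho)<H(y)$ there for $\rho>y$.

It remains to consider the case where $\alpha>0$ and $z_y$ first reaches $z_c$ at some $\rho_c\ge y$. By \eqref{eq:linear} at $\rho_c$,
\begin{equation}\label{eq:crossing}
f_-(z_c)-\frac{(n-1)z_c}\rho\ge\frac Kc-\frac{(n-1)K}{nc}>0\qquad\text{for all }\rho\ge\rho_c.
\end{equation}
Thus $z_y>z_c$ beyond $\rho_c$, and there $H<0\le H(y)$.

(c) By \eqref{eq:crossing}, $z_{y_c}'>0$ just after $y_c$. The derivative cannot vanish later, because $z_{y_c}''$ would be positive at its first zero. Since $z_{y_c}\ge z_c>1$, equation \eqref{eq:zy} gives $z_{y_c}'\ge c_0z_{y_c}^2$ for large $\rho$, with $c_0>0$. Hence $z_{y_c}$ blows up.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $\vartheta:(0,T)\to[0,1]$ be measurable. Let $z\ge0$ be locally absolutely continuous on $(0,T)$, with $z=O(\rho)$ near $0$ and
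\begin{equation}\label{eq:sub}
z'+\frac{n-1}\rho z\le f_\vartheta(z)\qquad\text{a.e.}
\end{equation}
Assume that $z_y$ is finite on $(0,T)$, and that either $y=y_c$ or $y^n\ge n\int_0^T\vartheta\rho^{n-1}d\rho$. Then $z\le z_y$ on $(0,T)$.

If in addition $y<T$, and $z$ and $z_y$ have the same limit at $T$, finite or not, then $z=z_y$ and $\vartheta=\chi_{(0,y)}$.
\end{lemma}

\begin{proof}
The idea is to move to the center all the resources used up to radius $\rho$. Set
\[
Y(\rho)=\min\Big\{y_c,\Big(n\int_0^\rho\vartheta(\tau)\tau^{n-1}d\tau\Big)^{1/n}\Big\},\qquad X(\rho)=z_{Y(\rho)}(\rho).
\]
We have $Y>0$. Otherwise $\vartheta=0$ near $0$, and \eqref{eq:sub} gives $(\rho^{n-1}z)'<0$ near $0$, which contradicts $z\ge0$. Hence $Y$ is locally Lipschitz. Since $Y\le\min\{\rho,y\}$, we have $-\rho/n\le X\le z_y$.

The solution of \eqref{eq:zy} with value $Z(\eta)$ at $\rho=\eta$ is a $C^1$ function of $(\eta,\rho)$. The linearized equation gives
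\[
\partial_\eta z_\eta(\rho)=D(Z(\eta))\Big(\frac\eta\rho\Big)^{n-1}\exp\Big(2\int_\eta^\rho z_\eta^+\Big)\qquad\text{for }\eta\le\rho.
\]
Where $Y<y_c$ we have $Y^{n-1}Y'=\vartheta\rho^{n-1}$, and where $Y=y_c$ we have $D(Z(Y))=0$. In both cases, the chain rule and Lemma~\ref{lem:family}(b) give, almost everywhere,
\begin{equation}\label{eq:super}
X'+\frac{n-1}\rho X=f_-(X^+)+\vartheta D(Z(Y))\exp\Big(2\int_Y^\rho z_Y^+\Big)\ge f_\vartheta(X^+).
\end{equation}
The inequality is strict where $\vartheta>0$ and $Y<\rho$.

By \eqref{eq:sub} and \eqref{eq:super}, the function $v=\rho^{n-1}(X-z)$ satisfies $v'\ge av$, where $a\ge0$ is bounded on $(0,T')$ for every $T'<T$. Since $v(0^+)=0$, we conclude that $z\le X\le z_y$.

Assume now that $z$ and $z_y$, and hence $X$, have the same limit at $T$. Suppose that $v>0$ at some point. Then $v$ is positive and nondecreasing from that point on, so the common limit is infinite. Near $T$, the positive function $p=1/z-1/X$ satisfies, by \eqref{eq:ftheta},
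\[
p'\ge\Big(\frac{n-1}\rho-e^\alpha b(\vartheta)\Big(\frac1z+\frac1X\Big)\Big)p\ge-Cp.
\]
So $p$ cannot tend to $0$, a contradiction.

Thus $X=z$, and \eqref{eq:super} is an equality a.e. It follows that $\vartheta=0$ a.e. on $\{Y<\rho\}$. The set $\{Y=\rho\}$ is an interval $(0,y']$ on which $\vartheta=1$ a.e. Therefore $\vartheta=\chi_{(0,y')}$ and $z=z_{y'}$, with $0<y'\le y$. If $y'<y$, then $z_{y'}(y)<z_y(y)$. Both functions solve \eqref{eq:zy} on $(y,T)$, so the preceding argument shows that their limits at $T$ differ. Hence $y'=y$.
\end{proof}

\subsection{From an arbitrary habitat to a radial subsolution}\label{sec:levels}

\begin{lemma}\label{lem:levels}
Let $\beta\in(0,\infty]$, $|\Omega|=|\B_R|$, $\theta\in\cA(\Omega)$ and $\Lambda(\theta)=l^2$. There exist a measurable $\vartheta:(0,lR)\to[0,1]$ and a locally absolutely continuous $z:(0,lR)\to[0,\infty)$ such that \eqref{eq:sub} holds a.e. on $\{z\le q_l\}$, and
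\[
n\int_0^{lR}\vartheta\rho^{n-1}d\rho\le(\eps lR)^n,\qquad z=O(\rho)\ \text{near }0,\qquad\lim_{\rho\to lR}z(\rho)\ge q_l.
\]
\end{lemma}

\begin{proof}
Let $\ph$ be the positive eigenfunction and $M=\sup\ph$. Write $r=r(\theta)$, $b=b(\theta)$ and $F=|\nabla\ph|^2/r$. For $0<s<M$, let $U_s=\{\ph>s\}$, and let
\begin{itemize}
\item $P_i(s)$ be the perimeter of $U_s$ relative to $\Omega$;
\item $P_e(s)$ be the area of the part of $\partial\Omega$ where the trace of $\ph$ exceeds $s$;
\item $P^\sharp(s)$ be the perimeter of a ball of volume $|U_s|$.
\end{itemize}
For a.e. $s$, the sum $P_i+P_e$ is the perimeter of $U_s$ in $\R^n$. The isoperimetric inequality gives $P_i+P_e\ge P^\sharp$. If $\beta=\infty$, then $P_e=0$, and the terms containing $P_e$ are omitted below.

\medskip\noindent\emph{Step 1. An identity on the level sets.}
Define
\[
I(s)=\int_{U_s}\Big(l^2b+\frac F{\ph^2}\Big),\qquad w(s)=\frac{I(s)}{P^\sharp(s)},\qquad g(s)=sw(s),
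\]
and $w(M)=g(M)=0$. Let $h\ge0$ be a bounded Borel function that vanishes near $0$. Testing the equation with $\ph^{-1}\int_0^\ph sh(s)\,ds$ and using Fubini's theorem, we find
\begin{equation}\label{eq:test}
\int_\Omega h(\ph)F+\beta\int_0^MshP_e\,ds=\int_0^MshI\,ds.
\end{equation}
Hence $I\ge0$ a.e., and then everywhere by right continuity. Testing with $(1/s-1/\ph)^+$ gives $\int_{U_s}F/\ph^2\le l^2\int_{U_s}b\,(\ph/s-1)$. Since $\ph$ is bounded, we obtain
\begin{equation}\label{eq:Ibounds}
0\le I(s)\le C|U_s|/s.
\end{equation}
In particular, $g$ is bounded.

Multiply the identity
\[
rg(\ph)^2-F=r\big(g(\ph)-|\nabla\ph|/r\big)^2+2g(\ph)|\nabla\ph|-2F
\]
by $h(\ph)$ and integrate. The coarea formula, \eqref{eq:test} and the relation $sI=gP^\sharp$ give
\begin{equation}\label{eq:identity}
\begin{split}
\int_\Omega h(\ph)\big(rg(\ph)^2-F\big)={}&\int_\Omega h(\ph)\,r\Big(g(\ph)-\frac{|\nabla\ph|}r\Big)^2\\
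&+2\int_0^Mh\,\big[g\,(P_i+P_e-P^\sharp)+s(\beta-w)P_e\big]\,ds.
\end{split}
\end{equation}
If $h$ vanishes on $\{w>\beta\}$, every term on the right is nonnegative.

\medskip\noindent\emph{Step 2. Averaging.}
Let $\bar\theta(\ph)$ and $\bar F(\ph)$ be the conditional expectations of $\theta$ and $F$ given $\ph$. This means that $\bar\theta$ and $\bar F$ are Borel functions with $0\le\bar\theta\le1$, $\bar F\ge0$, and
\[
\int_\Omega\theta\,h(\ph)=\int_\Omega\bar\theta(\ph)h(\ph),\qquad\int_\Omega F\,h(\ph)=\int_\Omega\bar F(\ph)h(\ph)
\]
for all bounded Borel $h$. Since $r$ is affine in $\theta$, \eqref{eq:identity} shows that
\begin{equation}\label{eq:Fbar}
\bar F(\ph)\le r(\bar\theta(\ph))\,\ph^2w(\ph)^2\qquad\text{a.e. on }\{w(\ph)\le\beta\}.
\end{equation}
Moreover $\bar F(s)=0$ whenever $|\{\ph=s\}|>0$, because $\nabla\ph=0$ a.e. on a level set.

Let $\ph^\sharp(t)$, $0<t<R$, be the radial profile of the Schwarz symmetrization of $\ph$, and set
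\[
W(t)=t^{1-n}\int_0^t\Big(l^2b(\bar\theta(\ph^\sharp))+\frac{\bar F(\ph^\sharp)}{(\ph^\sharp)^2}\Big)\tau^{n-1}d\tau.
\]
Since $b$ is affine in $\theta$, equimeasurability gives $W(t)=w(s)$ whenever $|\B_t|=|U_s|$. In particular $W=w(\ph^\sharp)$ outside the closures of the intervals on which $\ph^\sharp$ is constant.

On a maximal interval where $\ph^\sharp=s$, the quantity $|\partial\B_t|W(t)$ is an affine function of $|\B_t|$. Its end values are $I(s)$ and $I(s^-)$, with $I(M)=0$. So \eqref{eq:Ibounds} shows that $W\ge0$ on all of $(0,R)$ and that $W=O(t)$ near $0$. Using \eqref{eq:Fbar} outside these intervals and $\bar F(\ph^\sharp)=0$ on them, we get
\begin{equation}\label{eq:W}
W'+\frac{n-1}tW\le l^2b(\bar\theta(\ph^\sharp))+r(\bar\theta(\ph^\sharp))W^2\qquad\text{a.e. on }\{W\le\beta\}.
\end{equation}

\medskip\noindent\emph{Step 3. The value at $R$.}
We have $|\partial\B_R|\,W(R^-)=\int_\Omega(l^2b+F/\ph^2)$.

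If $\beta=\infty$, apply the Poincar\'e inequality to $\ln(1+\ph/\eta)\in H_0^1(\Omega)$ and let $\eta\downarrow0$. This gives $\int_\Omega F/\ph^2=\infty$, so $W(R^-)=\infty$.

If $\beta<\infty$, testing with $1/(\ph+\eta)$ gives
\[
\int_\Omega\Big(\frac{l^2b\ph}{\ph+\eta}+\frac F{(\ph+\eta)^2}\Big)=\beta\int_{\partial\Omega}\frac\ph{\ph+\eta}.
\]
Thus $\nabla\ln(\ph+\eta)$ stays bounded in $L^2$ as $\eta\downarrow0$. Since $\ph$ is bounded below on an interior ball, the Poincar\'e inequality shows that $\ln(\ph+\eta)$ is bounded in $H^1(\Omega)$. Its trace is then bounded in $L^2(\partial\Omega)$, so the trace of $\ph$ is positive a.e. In the limit, $|\partial\B_R|\,W(R^-)=\beta|\partial\Omega|\ge\beta|\partial\B_R|$.

By \eqref{eq:ftheta}, the functions $z(\rho)=e^\alpha W(\rho/l)/l$ and $\vartheta(\rho)=\bar\theta(\ph^\sharp(\rho/l))$ have the required properties.
\end{proof}

\subsection{End of the proof}

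Put $k=L/R$. In both cases of Proposition~\ref{prop:threshold}, we have $\max_{[0,L]}z_y=q_k$ and $y=\min\{\eps L,y_c\}$.

\paragraph{Step 1. The lower bound.}
Let $|\Omega|=|\B_R|$ and $\theta\in\cA(\Omega)$, and suppose that $\Lambda(\theta)=l^2$ with $l\le k$. Take $z$ and $\vartheta$ from Lemma~\ref{lem:levels}, and let $T\le lR$ be the first radius with $z(T^-)=q_l$. Then \eqref{eq:sub} holds on $(0,T)$, and $n\int_0^T\vartheta\rho^{n-1}d\rho\le(\eps L)^n$. Lemma~\ref{lem:comparison} gives
\begin{equation}\label{eq:chain}
q_k\le q_l=z(T^-)\le z_y(T)\le q_k.
\end{equation}
If $\beta<\infty$, this forces $l=k$. If $\beta=\infty$, it forces $T=L$, and again $l=k$. By Lemma~\ref{lem:chord}, we conclude that $\lambda_1^\beta(\Omega,m)\ge k^2$ for every $m\in\cM(\Omega)$.

\paragraph{Step 2. Proof of (i).}
Let $\beta\ge\beta_n^*$ and $E=\B_{y/k}$. Since $y\le\eps L$, the weight $m_E$ is admissible in $\B_R$. Define a positive radial function $\ph$ by
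\[
-\frac{\ph'(t)}{r(\chi_E)\ph(t)}=ke^{-\alpha}z_y(kt),\qquad0<t<R.
\]
By \eqref{eq:ftheta}, it solves the eigenvalue equation with eigenvalue $k^2$. It satisfies the boundary condition because $z_y(L)=q_k$. Hence $\lambda_1^\beta(\B_R,m_E)=k^2$.

\paragraph{Step 3. Proof of (ii).}
Let $\beta>\beta_n^*$ and $\Lambda(\theta)=k^2$. We keep the notation of Lemma~\ref{lem:levels} and put $s_0=\inf\ph$. Since $z_y<q_k$ on $(0,L)$, \eqref{eq:chain} gives $T=L$. By Lemma~\ref{lem:comparison}, $z=z_y$ and $\vartheta=\chi_{(0,y)}$.

Thus $0<W<\beta$ on $(0,R)$, and \eqref{eq:W} is an equality. In particular $\bar F(\ph^\sharp)>0$ a.e., so every level set of $\ph$ is null, and \eqref{eq:Fbar} is an equality a.e. in $\Omega$. For $s\in(s_0,M)$ we have $0<|U_s|<|\Omega|$, and hence $0<w(s)<\beta$. The left-hand side of \eqref{eq:identity} vanishes for every $h$ supported in $(s_0,M)$. Therefore
\[
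|\nabla\ph|=r(\theta)g(\ph)\ \text{ a.e. in }\Omega,\qquad P_e=0\ \text{ and }\ P_i=P^\sharp\ \text{ a.e. in }(s_0,M).
\]
It follows that $\ph-s_0\in H_0^1(\Omega)$.

Since $\bar\theta(\ph)$ takes only the values $0$ and $1$, and $0\le\theta\le1$, we have $\theta=\bar\theta(\ph)$. So $|\nabla\ph|=\Gamma(\ph)$, where $\Gamma=r(\bar\theta)g$ is locally bounded and locally bounded away from zero on $(s_0,M)$. The coarea formula gives $|U_s|=\int_s^MP^\sharp/\Gamma$, which means that $-(\ph^\sharp)'=\Gamma(\ph^\sharp)>0$ a.e. By equimeasurability, $\ph$ and its symmetrization have the same Dirichlet integral.

We now use the theorem of Brothers and Ziemer \cite{BZ}. It states that a nonnegative compactly supported $u\in H^1(\R^n)$ is a translate of its Schwarz symmetrization $u^\sharp$, provided that $\int|\nabla u|^2=\int|\nabla u^\sharp|^2$ and $\nabla u^\sharp\ne0$ a.e. on $\{0<u^\sharp<\sup u\}$. Apply it to $\ph-s_0$, extended by zero. After a translation, $\Omega$ coincides with $\B_R$ up to a null set, and $\ph(x)=\ph^\sharp(|x|)$. Since $\Omega$ is Lipschitz, $\Omega=\B_R$. Finally, $\theta=\bar\theta(\ph)=\chi_{\B_{y/k}}$.

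\paragraph{Step 4. The case $\beta<\beta_n^*$.}
Here $Z(k\eps R)=q_k$, so $k^2$ is the principal eigenvalue of the ball $\B_{\eps R}$ with the constant weight $\kappa$. Join this ball to a distant second ball by a tube of small radius $\eta$, choosing the second radius so that the total volume is $|\B_R|$. On this habitat take $m=m_E$ with $E=\B_{\eps R}$.

As a test function, use the eigenfunction of $\B_{\eps R}$, extended radially so that it decreases linearly to zero over a distance $\sqrt\eta$. The tube changes the integrals in \eqref{eq:lambda} by $O(\eta^{n-3/2})$. Letting $\eta\to0$ and using Step 1, we see that the infimum equals $k^2$.

Finally, suppose that $\lambda_1^\beta(\B_R,m_E)=k^2$ for $E=\B_t$ with $t\le\eps R$. The eigenfunction is radial, by uniqueness. Its Riccati function, defined as in Step 2, ends at $q_k>0$ and cannot return to positive values after vanishing. It is therefore positive and equal to $z_{kt}$. Lemma~\ref{lem:family}(a) and Proposition~\ref{prop:threshold}(b) then give
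\[
q_k=z_{kt}(L)\le z_y(L)<Z(y)=q_k,
\]
a contradiction. This proves (iii). \qed

\section{Perspectives}\label{sec:persp}

Theorem~\ref{thm:1D} leaves no case open on the interval. In dimension $n\ge2$, two questions are not answered here.
\begin{itemize}
\item The threshold $\beta_n^*$ is sharp when the habitat is allowed to vary. In a fixed ball, a concentric distribution may remain optimal for somewhat smaller $\beta$. We do not know at which value it stops being optimal.
\item In a fixed habitat other than a ball, Theorem~\ref{thm:nD} gives only a lower bound. The results of \cite{MNP} suggest that for $\alpha>0$ problem \eqref{eq:P} then has no solution in general.
\end{itemize}

\appendix

\section{Proof of Proposition \ref{prop:threshold}}\label{app:threshold}

We use Lemma~\ref{lem:family}, whose proof does not depend on the proposition. Near a blow-up point, $v=1/z_y$ solves the regular equation $v'=-1+v^2+(n-1)v/\rho$ and crosses zero transversally. Hence a finite blow-up radius depends continuously on $y$, and $(y,\rho)\mapsto z_y(\rho)$ is continuous with values in $(-\infty,\infty]$.

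\paragraph{Step 1. The threshold.}
Let $Q(y)=z_y(y/\eps)/Z(y)$. Then $Q(y)=u(1/\eps)$, where $u(\tau)=z_y(y\tau)/Z(y)$ solves
\[
u'+\frac{n-1}\tau u=yZ(y)\,(u^+)^2-\frac y{Z(y)}\quad\text{for }\tau>1,\qquad u(1)=1.
\]
Both $yZ(y)$ and $-y/Z(y)$ are strictly increasing in $y$. So $Q$ is nondecreasing, and strictly increasing where it is finite.

As $y\to0$, the right-hand side tends to $-n/(\kappa\gamma)$, so $Q(y)<1$ for small $y$. If $\alpha>0$, then $Q(y_c)>1$ by Lemma~\ref{lem:family}(c). If $\alpha=0$, then $Z(y)\to\infty$ as $y\to y_c$, so for $y$ near $y_c$ the function $u$ blows up before $1/\eps$, and $Q(y)=\infty$. In both cases there is a unique $y^*\in(0,y_c)$ with $Q(y^*)=1$.

\paragraph{Step 2. Proof of (a).}
For $L\ge y^*/\eps$, let $N(L)=Lz_y(L)$ with $y=\min\{\eps L,y_c\}$. We have $N(L)=LZ(\eps L)Q(\eps L)$ while $\eps L<y_c$. If $\alpha>0$, then $N(L)=Lz_{y_c}(L)$ afterwards.

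By Step 1 and Lemma~\ref{lem:family}(c), $N$ increases continuously and strictly from $\beta_n^*e^\alpha R$ to $\infty$, and it reaches $\infty$ at a finite value of $L$. If $\alpha=0$, this happens while $\eps L<y_c$. This proves the existence of $L$. When $\beta=\infty$, the minimality of $L$ and the continuity of the blow-up radius show that $z_y$ blows up exactly at $L$.

We have $z_y(L)\ge Z(y)$, with strict inequality if $\beta>\beta_n^*$. Since $z_y=Z$ is increasing on $[0,y]$, the remaining assertions follow from Lemma~\ref{lem:family}(a).

\paragraph{Step 3. Proof of (b).}
The function $L\mapsto LZ(\eps L)$ increases from $0$ to $\beta_n^*e^\alpha R$ on $(0,y^*/\eps)$, which determines $L$. Since $y=\eps L<y^*$, we have $Q(y)<1$, that is, $z_y(L)<Z(y)$. By Lemma~\ref{lem:family}(a), $z_y$ cannot exceed $Z(y)$ on $(0,L)$. \qed

\begin{thebibliography}{99}

\bibitem{AB} G.~A. Afrouzi and K.~J. Brown. On principal eigenvalues for boundary value problems with indefinite weight and Robin boundary conditions. \emph{Proc. Amer. Math. Soc.}, 127:125--130, 1999.

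\bibitem{AT} A.~Alvino and G.~Trombetti. Sulle migliori costanti di maggiorazione per una classe di equazioni ellittiche degeneri. \emph{Ricerche Mat.}, 27:413--428, 1978.

\bibitem{BC} F.~Belgacem and C.~Cosner. The effects of dispersal along environmental gradients on the dynamics of populations in heterogeneous environments. \emph{Canad. Appl. Math. Quart.}, 3:379--397, 1995.

\bibitem{Bo} M.-H. Bossel. Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 302:47--50, 1986.

\bibitem{BZ} J.~E. Brothers and W.~P. Ziemer. Minimal rearrangements of Sobolev functions. \emph{J. Reine Angew. Math.}, 384:153--179, 1988.

\bibitem{CC} R.~S. Cantrell and C.~Cosner. The effects of spatial heterogeneity in population dynamics. \emph{J. Math. Biol.}, 29:315--338, 1991.

\bibitem{CDP} F.~Caubet, T.~Deheuvels, and Y.~Privat. Optimal location of resources for biased movement of species: the 1D case. \emph{SIAM J. Appl. Math.}, 77, 2017. arXiv:1704.08016.

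\bibitem{CL} S.~Cox and R.~Lipton. Extremal eigenvalue problems for two-phase conductors. \emph{Arch. Rational Mech. Anal.}, 136:101--117, 1996.

\bibitem{Da} D.~Daners. A Faber--Krahn inequality for Robin problems in any space dimension. \emph{Math. Ann.}, 335:767--785, 2006.

\bibitem{HKL} M.~Hinterm\"uller, C.-Y. Kao, and A.~Laurain. Principal eigenvalue minimization for an elliptic problem with indefinite weight and Robin boundary conditions. \emph{Appl. Math. Optim.}, 65:111--146, 2012.

\bibitem{LLNP} J.~Lamboley, A.~Laurain, G.~Nadin, and Y.~Privat. Properties of optimizers of the principal eigenvalue with indefinite weight and Robin conditions. \emph{Calc. Var. Partial Differential Equations}, 55:144, 2016. arXiv:1605.06400.

\bibitem{LY} Y.~Lou and E.~Yanagida. Minimization of the principal eigenvalue for an elliptic boundary value problem with indefinite weight, and applications to population dynamics. \emph{Japan J. Indust. Appl. Math.}, 23:275--292, 2006.

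\bibitem{MNP} I.~Mazari, G.~Nadin, and Y.~Privat. Shape optimization of a weighted two-phase Dirichlet eigenvalue. \emph{Arch. Ration. Mech. Anal.}, 243, 2022. arXiv:2001.02958.

\bibitem{MT} F.~Murat and L.~Tartar. Calculus of variations and homogenization. In \emph{Topics in the Mathematical Modelling of Composite Materials}, pages 139--173. Birkh\"auser, Boston, 1997.

\bibitem{PPS} B.~Pellacci, G.~Pisante, and D.~Schiera. Spectral optimization for weighted anisotropic problems with Robin conditions. arXiv:2303.01401, 2023.

\end{thebibliography}

\end{document}
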